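\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\OO}{\mathcal O^3}
\newcommand{\g}{\mathfrak g}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb C)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Character varieties of hyperbolic three-orbifolds\\ without $L^2$-cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of a theorem of Porti. For a hyperbolic 3-orbifold, the holonomy
followed by the principal representation defines a smooth point of the variety of characters.
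At this point the dimension is half of the dimension for the boundary, and restriction to the
boundary is locally injective. The known proof rests on a vanishing theorem in $L^2$-cohomology.
We replace that theorem by a pointwise estimate in upper half-space and Lebesgue's
differentiation theorem, and we treat the cusps by taking logarithms.
\end{abstract}

\section{Introduction}

Let $G$ be an adjoint complex simple Lie group, with Lie algebra $\g$ and principal
representation $\tau\colon\PSL\to G$. For a finitely generated group $\Pi$ we write
$$
R(\Pi,G)=\hom(\Pi,G)\qquad\textrm{and}\qquad X(\Pi,G)=R(\Pi,G)/\!\!/G .
$$
The variety of characters of a connected orbifold is that of its fundamental group; for a
disconnected orbifold we take the product over the components. The local dimension at the
character of $\rho$ is denoted by $\dim_{[\rho]}$ (see also Remark~\ref{rem:component}), and
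restrictions of $\rho$ are again called $\rho$. Our purpose is to give a simple proof of the main
theorem of \cite{Porti}:

\begin{Theorem}[Porti]
\label{thm:main}
Let $\OO$ be a compact, connected, orientable 3-orbifold whose interior has a complete,
non-elementary hyperbolic structure with holonomy $\mathrm{hol}$. Set
$\rho=\tau\circ\mathrm{hol}$. Then:
\begin{enumerate}[(a)]
\item $[\rho]$ is a smooth point of $X(\OO,G)$;
\item $\dim_{[\rho]}X(\OO,G)=\frac12\dim_{[\rho]}X(\partial\OO,G)$;
\item the restriction $X(\OO,G)\to X(\partial\OO,G)$ is injective on a neighborhood of $[\rho]$.
\end{enumerate}
\end{Theorem}

Infinite volume, degenerate ends, rank one cusps and compressible boundary are all allowed. Being
non-elementary is the standing hypothesis of \cite[\S6.1]{Porti}, where the theorem is proved. It
cannot be dropped, since (a) fails for $T^2\times[0,1]$ and $G=\PSL$.

The proof in \cite{Porti} builds on the case of manifolds and $\mathrm{SL}(n,\C)$, due to
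Menal-Ferrer and Porti \cite{MFP1,MFP2}; for $n=2$ see \cite{Kapovich}. Its core is the exactness
of closed twisted $L^2$-forms. This is obtained in \cite{MFP1} from the Weitzenb\"ock formula of
Matsushima and Murakami \cite{MM}, Raghunathan's positivity theorem \cite{Rag}, and the
Andreotti--Vesentini theorem on complete manifolds. The cusps then require a study of their
$L^2$-forms, Richardson's theorem on commuting pairs, and Steinberg's cross-section. There is also a
combinatorial approach, restricted to $\mathrm{PGL}(n,\C)$ and ideally triangulated manifolds of
finite volume \cite{BFGKR,Guilloux}.

We use none of these results, and no result of \cite{Porti}. The idea is the following. The
Lie algebra $\g$ is a sum of spaces $V_m$ of polynomials of degree at most $2m$, with $m\geq1$. A
cocycle with values in $V_m$ is described by an equivariant map $s$ from upper half-space to
$V_m$. Evaluate the polynomial $s(z,t)$ at the point $z$:
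$$
F_t(z)=s(z,t)(z).
$$
If $ds$ is bounded, then both $\partial_tF_t$ and $\partial_{\bar z}F_t$ are $O(t^{m-1})$. So for
$m\geq2$ the limit of $F_t$ as $t\to0$ is holomorphic, and it trivializes the cocycle. For $m=1$
the failure of holomorphy is an invariant Beltrami differential, which we show to be zero by
zooming in at a Lebesgue point. Besides textbook material, the rest of the proof uses only three
general facts on quotients by reductive groups and Kostant's classical results on $\g$. They are
stated in Section~\ref{sec:reps}.

\medskip

Several ideas are borrowed. Writing a polynomial cocycle as $F-\gamma F$ and studying
$\bar\partial F$ is the method of potentials of Ahlfors, Bers and Kra \cite{Ahlfors,Bers,Kra}. For
$m=1$, the passage between deformations of $\HH$ and vector fields at infinity, and the zooming
argument, belong to the circle of Mostow--Sullivan rigidity; see \cite{Sullivan},
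\cite[Ch.~11]{Thurston} and \cite{McMullen}. We do not know of an earlier proof along these lines
of the vanishing theorem for all $m$. The deduction of smoothness and half dimension from vanishing
is the usual one \cite{HPS,Kapovich,MFP1}. Proving (c) by means of invariant functions of the
peripheral holonomy is the strategy of \cite{MFP2,Porti}.

Section~\ref{sec:reps} fixes the background, and Section~\ref{sec:cohomology} proves the vanishing
theorem. Euclidean 2-orbifolds are the subject of Section~\ref{sec:dim2}, and the proof of
Theorem~\ref{thm:main} is completed in Section~\ref{sec:dim3}.

\section{Representations and characters}
\label{sec:reps}

\subsection{Tangent spaces and smoothness}

We regard $R(\Pi,G)$ as a scheme. Its Zariski tangent space at $\rho$ is the space of cocycles
$Z^1(\Pi,\g)$, where $\Pi$ acts by $\Ad\rho$, and the tangent space to the orbit is the space of
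coboundaries \cite{Weil}. If $\Pi_0$ is a normal subgroup of finite index, then
$H^*(\Pi,\g)=H^*(\Pi_0,\g)^{\Pi/\Pi_0}$, by transfer. We need the following properties of the
projection $R(\Pi,G)\to X(\Pi,G)$.
\begin{enumerate}
\item[(Q1)] Every fiber contains a closed orbit. The orbit of $\rho$ is closed if and only if the
Zariski closure of $\rho(\Pi)$ is reductive \cite{Richardson}.
\item[(Q2)] If $\rho$ is a smooth point of $R(\Pi,G)$ with closed orbit and trivial centralizer,
then $[\rho]$ is a smooth point of $X(\Pi,G)$, and the projection identifies its tangent space with
$H^1(\Pi,\g)$. This is a case of the slice theorem \cite{Luna73}.
\item[(Q3)] If $U\subset X(\Pi,G)$ is open in the usual topology, then every invariant holomorphic
function on the preimage of $U$ comes from a holomorphic function on $U$ \cite{Luna76,HH}.
\end{enumerate}

\begin{Lemma}
\label{lem:smooth}
Let $\rho\in R(\Pi,G)$, and let $\{L_i\}$ be a family, possibly empty, of finitely generated
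subgroups of $\Pi$. If each $R(L_i,G)$ is smooth at $\rho$ and $H^2(\Pi,\g)\to\prod_iH^2(L_i,\g)$
is injective, then $R(\Pi,G)$ is smooth at $\rho$.
\end{Lemma}

\begin{proof}
Let $S$ be a finite dimensional local $\C$-algebra and $I\subset S$ an ideal of dimension one. By
the infinitesimal criterion for smoothness, it suffices to lift to $G(S)$ every deformation
$\sigma\colon\Pi\to G(S/I)$ of $\rho$. Pull back the extension $\g\to G(S)\to G(S/I)$ by $\sigma$.
This gives an extension of $\Pi$ by $\g$, which splits exactly when $\sigma$ lifts. It splits over
each $L_i$, so its class in $H^2(\Pi,\g)$ is zero.
\end{proof}

\subsection{The principal representation and invariant polynomials}

Let $V_m$ be the space of holomorphic sections of $(T\C\mathbb P^1)^{\otimes m}$, with the natural
action of $\PSL$. In an affine coordinate $w$ its elements are $f(w)\,\partial_w^{\otimes m}$, with
$f$ a polynomial of degree at most $2m$; thus $V_m\cong\operatorname{Sym}^{2m}\C^2$. We write
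$\g^x$ for the centralizer of $x\in\g$, and call $x$ \emph{regular} if $\dim\g^x$ takes its
minimal value, the rank $r$ of $\g$.

The principal representation sends the translation $z\mapsto z+\lambda$ to $\exp(\lambda e)$, where
the regular nilpotent element $e$ is a sum of simple root vectors. Its differential sends
$\operatorname{diag}(1,-1)$ to a regular element $h$ of the corresponding Cartan subalgebra. Under
$\Ad\circ\tau$,
\begin{equation}
\label{eqn:exponents}
\g=V_{m_1}\oplus\dots\oplus V_{m_r},\qquad m_j\geq1,
\end{equation}
where the $m_j$ are the exponents of $\g$ \cite{Kostant59}. The subspace $\g^e$ is spanned by the
constant polynomials of the summands.

\begin{Theorem}[Chevalley, Kostant \cite{Kostant59,Kostant63}]
\label{thm:kostant}
The algebra $\C[\g]^G$ has homogeneous generators $p_1,\dots,p_r$ with $\deg p_j=m_j+1$. The map
$p=(p_1,\dots,p_r)$ takes the same value on an element and on its semisimple part, and it vanishes
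exactly on the nilpotent elements. Its differential has rank $r$ at every regular element.
\end{Theorem}

Let $\nabla p_j\colon\g\to\g$ be the gradient for the Killing form. This map is equivariant, so
$\nabla p_j(x)$ commutes with $\g^x$, and hence lies in the center of $\g^x$. In particular the
$\nabla p_j(e)$ form a basis of $\g^e$, and
\begin{equation}
\label{eqn:kernel}
\ker d_ep=(\g^e)^\perp=[\g,e].
\end{equation}

\begin{Lemma}
\label{lem:good}
If a homomorphism $\Pi\to\PSL$ has discrete non-elementary image, then its composition with $\tau$
has closed orbit and trivial centralizer.
\end{Lemma}

\begin{proof}
The image is Zariski dense in $\PSL$, so the orbit is closed by (Q1), and an element of the
centralizer fixes $h$ and $e$. As it fixes $h$, it lies in the maximal torus. As it fixes $e$, every
simple root takes the value $1$ on it. It is therefore trivial, because $G$ is adjoint.
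\end{proof}

\section{Cohomology of hyperbolic 3-orbifolds}
\label{sec:cohomology}

\subsection{Boundary values}

We use the model $\HH=\{(z,t)\mid z\in\C,\ t>0\}$. Up to a factor $2$, the visual metric of the
sphere seen from $x=(z,t)$ is $t\,|dw|/(t^2+|w-z|^2)$. It gives a supremum norm on $V_m$,
$$
\|f\|_x=\sup_{w\in\C}\,|f(w)|\Big(\frac{t}{t^2+|w-z|^2}\Big)^m,
$$
and $\|gf\|_{gx}=\|f\|_x$ for all $g\in\PSL$. For a smooth map $s\colon\HH\to V_m$, let $|ds|(x)$ be
the maximum of $\|d_xs(u)\|_x$ over the tangent vectors $u$ of hyperbolic length one.

\begin{Proposition}
\label{prop:boundary}
Let $\Gamma<\PSL$ be discrete and non-elementary, let $m\geq1$, and let $c\in Z^1(\Gamma,V_m)$.
Suppose that a smooth map $s\colon\HH\to V_m$ satisfies
\begin{equation}
\label{eqn:equivariant}
s(\gamma x)=\gamma s(x)+c(\gamma)\qquad\textrm{for all }\gamma\in\Gamma,\ x\in\HH,
\end{equation}
and that:
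\begin{enumerate}[(i)]
\item $|ds|$ is bounded;
\item for some compact $K\subset\HH$, the form $ds$ vanishes outside the union of $\Gamma K$ and
countably many horoballs, whose boundaries lie in $\Gamma K$.
\end{enumerate}
Then $c$ is a coboundary.
\end{Proposition}

\begin{proof}
Let $|ds|\leq C$. For a vector $u$ of Euclidean length one at $x=(z,t)$, this says that
\begin{equation}
\label{eqn:estimate}
\big|(\partial_us)(x)(w)\big|\leq C\,t^{m-1}\Big(1+\frac{|w-z|^2}{t^2}\Big)^m .
\end{equation}
Fix $w\in\C$. By \eqref{eqn:estimate}, the function $x\mapsto s(x)(w)$ is Lipschitz for the
Euclidean metric on the convex cone $\{|z-w|\leq t\leq1\}$, so it has a limit $F(w)$ at the vertex.
Every geodesic ray ending at $w$ eventually lies in this cone, so $F(w)$ is the limit of $s(x)(w)$
along any such ray. This description is independent of the affine chart, and so are the hypotheses.
Hence $F$ is a section of $(T\C\mathbb P^1)^{\otimes m}$ over the whole sphere. Passing to the limit
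in \eqref{eqn:equivariant} gives
\begin{equation}
\label{eqn:potential}
c(\gamma)=F-\gamma F .
\end{equation}
It remains to show that $F$ is holomorphic, for then $F\in V_m$.

In any affine chart, set $F_t(z)=s(z,t)(z)$. Since $s(x)(w)$ is holomorphic in $w$,
$$
\partial_tF_t(z)=(\partial_ts)(z,t)(z)\qquad\textrm{and}\qquad
\partial_{\bar z}F_t(z)=(\partial_{\bar z}s)(z,t)(z).
$$
By \eqref{eqn:estimate} with $w=z$, both have modulus at most $Ct^{m-1}$. The first bound shows that
$F_t\to F$ uniformly as $t\to0$. Thus $F$ is continuous and
$\partial_{\bar z}F_t\to\partial_{\bar z}F$ as distributions. If $m\geq2$, the second bound gives
$\partial_{\bar z}F=0$, and we are done.

Let $m=1$. Now the second bound shows that $\mu=\partial_{\bar z}F$ is in $L^\infty$ and is the
weak-$*$ limit of $\partial_{\bar z}F_t$. It transforms as a Beltrami differential,
$g^*\mu=(\mu\circ g)\,\overline{g'}/g'$, and it is $\Gamma$-invariant by \eqref{eqn:potential}. Set
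$$
\Lambda=\{z\in\C\mid(z,t)\in\Gamma K\textrm{ for arbitrarily small }t\}.
$$
A geodesic ray leaves every horoball that is not centered at its endpoint. So by (ii), for all but
countably many $z\notin\Lambda$, we have $\partial_{\bar z}F_t(z)=0$ when $t$ is small. By dominated
convergence, $\mu=0$ almost everywhere outside $\Lambda$.

Suppose that $\mu\neq0$. Then $\Lambda$ contains a Lebesgue point of $\mu$ with nonzero value, and
after a translation we may take this point to be $0$. Choose $t_n\to0$ and $\gamma_n\in\Gamma$ with
$\gamma_n(0,t_n)\in K$. The M\"obius maps $g_n(z)=\gamma_n(t_nz)$ send $(0,1)\in\HH$ into $K$, so
along a subsequence they converge to some $g\in\PSL$. By invariance $g_n^*\mu(z)=\mu(t_nz)$, which
tends to the constant $\mu(0)$ in $L^1_{\mathrm{loc}}$. Also $g_n^*\mu\to g^*\mu$ as distributions.
Hence $g^*\mu$ is a nonzero constant. Every $\delta\in g^{-1}\Gamma g$ preserves it, so $\delta'$ is
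real valued, hence constant, and $\delta$ fixes $\infty$. This is impossible, since $\Gamma$ is
non-elementary. Therefore $\mu=0$ and $F$ is holomorphic.
\end{proof}

\subsection{The vanishing theorem}

Let $\OO$ be as in Theorem~\ref{thm:main}, with interior $\HH/\Gamma$. Let $\Pi_i$ be the
fundamental group of the boundary component $\partial_i\OO$, and let $\Gamma_i$ be its image in
$\Gamma$. We call $\partial_i\OO$ a \emph{cusp} if $\Pi_i\to\Gamma_i$ is an isomorphism and, in a
suitable affine chart, $\Gamma_i$ is a cocompact group of Euclidean isometries of $\C$ such that
$\{t\geq t_0\}/\Gamma_i$ is a neighborhood of the corresponding end. In that case $L_i\subset\C$
denotes the lattice of translations in $\Gamma_i$. The next lemma is well known.

\begin{Lemma}
\label{lem:ends}
If $\Gamma_i$ is elementary, then $\partial_i\OO$ is a cusp.
\end{Lemma}

\begin{proof}
Let $E\subset\HH$ be the component with stabilizer $\Gamma_i$ of the preimage of a collar of
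$\partial_i\OO$. Then $E/\Gamma_i$ is a neighborhood of an end of $\HH/\Gamma_i$. By the
classification of elementary groups, the domain of discontinuity of $\Gamma_i$ omits at most two
points, and one end of $\HH/\Gamma_i$ faces it. The only other possible end is
$\{t\geq t_0\}/\Gamma_i$, for $\Gamma_i$ parabolic of rank two. If $E/\Gamma_i$ were a neighborhood
of the first end, then $E$ would meet all its translates and $\Gamma=\Gamma_i$ would be elementary.
So the collar contains some $\{t\geq t_0\}/\Gamma_i$, which in turn contains a smaller collar. Thus
the identity of $\Pi_i$ factors through $\Gamma_i$, and $\Pi_i\to\Gamma_i$ is an isomorphism.
\end{proof}

\begin{Theorem}
\label{thm:vanishing}
Let $c\in Z^1(\Gamma,\g)$. Suppose that:
\begin{itemize}
\item if $\partial_i\OO$ is not a cusp, then $c$ is a coboundary on $\Pi_i$;
\item if $\partial_i\OO$ is a cusp, then $c|_{L_i}$ is cohomologous to
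$\lambda\mapsto\bar\lambda v$ for some $v\in\g^{L_i}$.
\end{itemize}
Then $c$ is a coboundary.
\end{Theorem}

\begin{proof}
The hypotheses pass to finite coverings, so by Selberg's lemma and transfer we may assume that
$\OO$ is a manifold. By \eqref{eqn:exponents} we may assume that $c$ takes values in one $V_m$.
The solutions of \eqref{eqn:equivariant} are the sections of a bundle of affine spaces over
$\HH/\Gamma$. By a partition of unity, we may therefore prescribe $s$ near each end.

Near an end that is not a cusp, $c(\gamma)=f-\gamma f$ on $\Gamma_i$ for some $f\in V_m$, and we
take $s=f$ on the lift of a collar stabilized by $\Gamma_i$. At a cusp, $\Gamma_i=L_i$ and
$c(\lambda)=\bar\lambda v+f-\lambda\cdot f$, where $v$ is a constant polynomial and the dot is the
action of the translation. There we take $s(z,t)=\bar zv+f$ on a horoball $\{t\geq t_0\}$, where
$|ds|=|v|\,t^{1-m}$ is bounded. The function $|ds|$ is continuous and $\Gamma$-invariant, and the
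rest of the manifold is relatively compact. Hence Proposition~\ref{prop:boundary} applies.
\end{proof}

\section{Representations and characters of Euclidean 2-orbifolds}
\label{sec:dim2}

Let $P$ be the group of a cusp and $\rho=\tau|_P$. In a suitable affine chart,
$P=L\rtimes\langle\theta\rangle$, where $L=\mathbb Z\lambda_1\oplus\mathbb Z\lambda_2\subset\C$
acts by translations and $\theta(z)=\zeta z$, for a root of unity $\zeta$ of order $k\geq1$. Thus
$\rho(\lambda)=\exp(\lambda e)$ for $\lambda\in L$, and $\g^L=\g^e$.

Put $\Theta=\Ad\rho(\theta)$ and $\g_\pm=\ker(\Theta-\zeta^{\pm1})$, as in Vinberg's theory of
graded Lie algebras \cite{Vinberg}. Then $e\in\g_+$, and the Killing form identifies $\g_-$ with
the dual of $\g_+$. Set
$$
J=\{j\mid k\textrm{ divides }m_j+1\},
$$
and view $\C^J$ as a coordinate subspace of $\C^r$. Homogeneity of $p_j$ gives:
\begin{align}
&\textrm{if $x\in\g$ is conjugate to $\zeta^{\pm1}x$, then }p(x)\in\C^J;\label{eqn:values}\\
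&\textrm{if $x\in\g_+$, then }\Theta\,\nabla p_j(x)=\zeta^{m_j}\,\nabla p_j(x).\label{eqn:gradients}
\end{align}
By \eqref{eqn:gradients}, the $\nabla p_j(e)$ with $j\in J$ form a basis of $\g^e\cap\g_-$.

\subsection{The lattice of translations}

Two commuting elements $A,B\in\g$ define a representation of $L$,
$$
\sigma_{A,B}(\lambda)=\exp(\lambda A+\bar\lambda B),
$$
and $\rho|_L=\sigma_{e,0}$. The commuting pairs with $A$ regular form a vector bundle $Y$ of rank
$r$ over an open subset of $\g$. Its tangent space at $(e,0)$ is $\g\oplus\g^e$.

\begin{Lemma}
\label{lem:lattice}
\begin{enumerate}[(a)]
\item $R(L,G)$ is smooth at $\rho$, and the map $Y\to R(L,G)$, $(A,B)\mapsto\sigma_{A,B}$, is a local
biholomorphism at $(e,0)$.
\item If $c\in Z^1(L,\g)$ lies in the kernel of the differential of $\sigma_{A,B}\mapsto p(A)$, then
$c$ is cohomologous to $\lambda\mapsto\bar\lambda v$ for some $v\in\g^e$.
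\item $\dim H^1(P,\g)=2|J|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The linear map $(A,B)\mapsto(\lambda_iA+\bar\lambda_iB)_{i=1,2}$ is invertible, and so is the
differential of $\exp$ at a nilpotent element. Hence $Y\to R(L,G)\subset G^2$ is an immersion at
$(e,0)$, and $\dim_\rho R(L,G)\geq\dim\g+r$. On the other hand, a cocycle satisfies
$$
(\Ad\rho(\lambda_1)-1)\,c(\lambda_2)=(\Ad\rho(\lambda_2)-1)\,c(\lambda_1),
$$
so $c(\lambda_1)$ determines $c(\lambda_2)$ modulo $\g^e$. Thus $\dim Z^1(L,\g)\leq\dim\g+r$, and (a)
follows.

(b) By (a), $Z^1(L,\g)=\g\oplus\g^e$. The coboundaries are $[\g,e]\oplus0$, and $(0,v)$ is the
cocycle $\lambda\mapsto\bar\lambda v$. Now use \eqref{eqn:kernel}.

(c) The rotation $\theta$ sends $\sigma\in R(L,G)$ to
$\lambda\mapsto\rho(\theta)\sigma(\zeta^{-1}\lambda)\rho(\theta)^{-1}$, so it acts on $Y$ by
$(A,B)\mapsto(\zeta^{-1}\Theta A,\zeta\Theta B)$. For this action, the two summands of
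$H^1(L,\g)=\g/[\g,e]\oplus\g^e$ are dual to each other under the Killing form. The invariants of the
second are $\g^e\cap\g_-$, of dimension $|J|$. Finally $H^1(P,\g)=H^1(L,\g)^\theta$.
\end{proof}

\subsection{Dimension of the variety of characters}

Suppose that the eigenvalues of $\Ad g$ are close to $1$. Then the principal logarithm of $\Ad g$ is a
derivation of $\g$, as one checks separately on the semisimple and unipotent parts. As $G$ is
adjoint, this defines $\log g\in\g$, holomorphically and equivariantly in $g$. It inverts $\exp$
on the set of $x\in\g$ for which $\ad x$ has small eigenvalues.

Fix a small $\varepsilon>0$. Let $U\subset X(P,G)$ be the open neighborhood of $[\rho]$ consisting of
the $[\sigma]$ for which the eigenvalues of $\Ad\sigma(\lambda_1)$ and $\Ad\sigma(\lambda_2)$ are at
distance less than $\varepsilon$ from $1$. For such a $\sigma$, define $A$ and $B$ by
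$\lambda_iA+\bar\lambda_iB=\log\sigma(\lambda_i)$, $i=1,2$. They commute, and
$\sigma|_L=\sigma_{A,B}$. Since $\varepsilon$ is small, we may take logarithms in
$\sigma(\theta)\sigma(\lambda_i)\sigma(\theta)^{-1}=\sigma_{A,B}(\zeta\lambda_i)$, and we obtain
$$
\Ad\sigma(\theta)A=\zeta A,\qquad\Ad\sigma(\theta)B=\zeta^{-1}B .
$$
By \eqref{eqn:values} and (Q3), there is a holomorphic map
\begin{equation}
\label{eqn:alpha}
(\alpha,\beta)\colon U\to\C^J\times\C^J,\qquad\alpha([\sigma])=p(A),\quad\beta([\sigma])=p(B).
\end{equation}

\begin{Proposition}
\label{prop:euclidean}
$\dim_{[\rho]}X(P,G)=2|J|=\dim H^1(P,\g)$.
\end{Proposition}

\begin{proof}
The second equality is Lemma~\ref{lem:lattice}(c). To prove that $\dim_{[\rho]}X(P,G)\leq2|J|$, we
show that the fiber of $(\alpha,\beta)$ over $0$, which contains $[\rho]$, is finite. By (Q1), a point
of this fiber is the character of some $\sigma$ whose image has reductive Zariski closure. The
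elements $A$ and $B$ are nilpotent and commute, so the normal subgroup $\sigma(L)$ is unipotent,
hence trivial. Thus $\sigma$ factors through the finite cyclic group $P/L$, which has only finitely
many representations up to conjugacy.

For the opposite inequality, we show that every neighborhood of $\rho$ in $R(P,G)$ is mapped by
$(\alpha,\beta)$ onto a set of positive measure. By \eqref{eqn:gradients}, the map
$p\colon\g_+\to\C^J$ is a submersion at $x$ exactly when the vectors $\nabla p_j(x)\in\g_-$, $j\in J$,
are independent. This holds at $e$. By Sard's theorem, almost every small $y\in\C^J$ is therefore a
regular value of the form $y=p(A)$, with $A\in\g_+$ close to $e$.

The semisimple part $A_s$ of $A$ also lies in $\g_+$, and $p(A_s)=y$. So the $\nabla p_j(A_s)$,
$j\in J$, span a subspace $W\subset\g_-$ of dimension $|J|$. This subspace is central in $\g^{A_s}$,
which contains both $A$ and a Cartan subalgebra. Hence the elements of $W$ commute with $A$ and are
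semisimple. It follows that $p\colon W\to\C^J$ vanishes only at $0$, and so, the dimensions being
equal, it is open at $0$. For small $B\in W$, the representation $\sigma_{A,B}$ extends by
$\theta\mapsto\rho(\theta)$ to a representation of $P$ close to $\rho$, with
$(\alpha,\beta)=(y,p(B))$. Thus, for almost every small $y$, the image contains a neighborhood of
$(y,0)$ in $\{y\}\times\C^J$. By Fubini's theorem it has positive measure.
\end{proof}

\begin{Remark}
\label{rem:component}
By Lemmas~\ref{lem:smooth} and~\ref{lem:lattice}(a), $\rho$ lies on a single component of $R(P,G)$.
The proof above shows that its image is a component of $X(P,G)$ of dimension $2|J|$. This is the
component considered in \cite[\S4.3]{Porti}, so the dimension used there agrees with the local
dimension used here.
\end{Remark}

\section{Characters of 3-orbifolds}
\label{sec:dim3}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
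All cohomology has coefficients in $\g$. Let $M\to\OO$ be a finite regular covering by a manifold.
Then $M$ is aspherical, and so are the components of $\partial M$, by Lemma~\ref{lem:ends}. In the
exact sequence
$$
H^1(M)\longrightarrow H^1(\partial M)\longrightarrow H^2(M,\partial M)\longrightarrow
H^2(M)\longrightarrow H^2(\partial M),
$$
the first map is injective, by Theorem~\ref{thm:vanishing} applied to $M$. Poincar\'e duality
identifies $H^2(M,\partial M)$ with $H^1(M)^*$, and the second map with the transpose of the first,
up to sign. So the second map is onto and the last one is injective. The deck group preserves the
orientation, and taking its invariants gives
\begin{equation}
\label{eqn:duality}
\dim H^1(\Gamma)=\frac12\sum_i\dim H^1(\Pi_i)\qquad\textrm{and}\qquad
H^2(\Gamma)\hookrightarrow\bigoplus_iH^2(\Pi_i).
\end{equation}

If $\partial_i\OO$ is not a cusp, then $\rho|_{\Pi_i}$ has closed orbit and trivial centralizer, by
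Lemmas~\ref{lem:ends} and~\ref{lem:good}. Duality on $\partial M$ gives
$H^2(\Pi_i)\cong H^0(\Pi_i)^*=0$. By Lemma~\ref{lem:smooth} and (Q2), $X(\Pi_i,G)$ is then smooth at
$[\rho]$, with tangent space $H^1(\Pi_i)$.

\smallskip

(a) By \eqref{eqn:duality} and transfer, $H^2(\Gamma)$ injects into the sum of the $H^2(L_i)$ over
the cusps. By Lemmas~\ref{lem:smooth} and~\ref{lem:lattice}(a), $R(\Gamma,G)$ is smooth at $\rho$.
By Lemma~\ref{lem:good} and (Q2), $X(\Gamma,G)$ is smooth at $[\rho]$, with tangent space
$H^1(\Gamma)$.

\smallskip

(b) We have $\dim_{[\rho]}X(\Pi_i,G)=\dim H^1(\Pi_i)$ for every $i$. For the cusps this is
Proposition~\ref{prop:euclidean}, and for the other components it was shown above. Now apply
\eqref{eqn:duality}.

\smallskip

(c) Compose the restriction to the boundary with the map $\alpha$ of \eqref{eqn:alpha} at each cusp.
This defines, near $[\rho]$, a holomorphic map between complex manifolds
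$$
X(\Gamma,G)\longrightarrow\prod_{\partial_i\OO\textrm{ not a cusp}}X(\Pi_i,G)\ \times
\prod_{\partial_i\OO\textrm{ a cusp}}\C^{J_i}.
$$
By Lemma~\ref{lem:lattice}(b), a class in the kernel of its differential at $[\rho]$ satisfies the
hypotheses of Theorem~\ref{thm:vanishing}, so it is zero. The map is therefore injective near
$[\rho]$. Since it factors through $X(\OO,G)\to X(\partial\OO,G)$, the restriction is also injective
near $[\rho]$.
\end{proof}

\begin{Remark}
If the volume is finite, every boundary component is a cusp and the last map is an immersion
between manifolds of the same dimension. So the functions $p_j(A)$, for $j\in J_i$ at the $i$-th cusp,
are local coordinates on $X(\OO,G)$. This is an orbifold version of the coordinates given for
manifolds in \cite{MFP2} and \cite[\S6.1]{Porti}.
\end{Remark}

\end{document}
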